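# Differentially private mean estimation with unknown variances in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study private estimation of the mean of a high-dimensional Gaussian vector whose coordinates have unequal and unknown variances. With known variances, the sample size need not grow with the dimension $d$. With unknown variances, the best available bound contains a term of order $d^{1/4}$, and Dagan et al. (2024) asked for the optimal sample complexity. We determine it for every profile of marginal variances and every symmetric norm, up to polylogarithmic factors in the sample size, provided that $\varepsilon\ge n^{-1/4}$.

The answer depends on how the log-variances are spaced. They form a one-dimensional conductor, and two groups of coordinates can receive different amounts of noise only if the resistance between them is large. One polynomial-time estimator attains the bound without knowing the profile or the norm. As a consequence, rounding the standard deviations to powers of two can lower the sample complexity from about $d^{1/4}$ to $\operatorname{polylog}(d)$.

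## 1. Introduction

Averaging is the basic step of most statistical procedures, and its cost under differential privacy (DP) has been studied intensively. For isotropic data in $\mathbb R^d$, any non-trivial private estimate of the mean needs about $\sqrt d$ observations. In many applications, however, a few coordinates vary much more than the rest. One can then add little noise to the quiet coordinates, and the dependence on $d$ may disappear.

This remedy requires knowing which coordinates are quiet, and that information must itself be learned privately. Dagan et al. (2024) settled the case of known covariance and gave an estimator for unknown covariance based on the marginal variances. They asked for the optimal sample complexity (their Question 1), and for optimal bounds in $\ell_p$ norms. We answer both questions in the setting of their estimator, where the model is described by its marginal variances.

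Our starting point is an idea that Bastian, Dette and Dunsche (2025) used for testing relevant dependencies. Suppose that many scores each have small sensitivity. If one can privately certify a gap between their order statistics, then the whole set of scores above the gap can be published at a cost that does not depend on its size. We apply this idea to estimated log-variances and extend it from empty gaps to thinly populated stretches. We then prove that no estimator can do substantially better. The contributions are as follows.

1. We define an explicit rate $\Phi$ in terms of the variance profile, the norm and the privacy level (Definition 4.1).
2. We construct an efficient private estimator that attains this rate for all profiles and all symmetric norms at once, under arbitrary correlations (Theorems 4.3 and 4.4).
3. We prove a matching lower bound for each profile. It holds even if the coordinates are independent and only the order of the variances is unknown (Theorem 4.5).
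4. We compute the rate for separated and for polynomially decaying profiles (Corollary 5.1).

**Related work.** Aumüller et al. (2024) adapted the noise to coordinate-wise variances, with $\ell_p$ guarantees and at least $\sqrt d$ observations. Dagan et al. (2024) removed the dimension when the covariance is known; their bound for the unknown case is recalled in Section 3. Brown, Hopkins and Smith (2023) adapt to the full covariance when $n\gtrsim d$.

Gaucher et al. (2026) proved that dimension-free guarantees are impossible in general without the covariance. For instance, when $n$ is below the effective dimension, the error can exceed the known-covariance error by a factor $\sqrt{d/n}$. We claim no priority for the existence of such obstructions, or for worst-case consequences of our results that overlap with theirs. To our knowledge, matching bounds for every variance profile are new, as is the role of the spacings.

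The gap technique of Bastian et al. (2025) builds on Zhu and Wang (2022) and on the propose-test-release framework of Dwork and Lei (2009). Singhal and Steinke (2021) use a large eigenvalue gap to recover subspaces. Our smoothed counts are modelled on smooth sensitivity (Nissim et al., 2007), and our averaging step is a version of FriendlyCore (Tsfadia et al., 2022). The lower bound belongs to the family of fingerprinting and score attacks (Bun et al., 2014; Dwork et al., 2015; Cai et al., 2023).

## 2. Background

### 2.1 Variance profiles

A *profile* is a vector $\sigma=(\sigma_1,\dots,\sigma_d)$ with $\sigma_1\ge\dots\ge\sigma_d>0$. We write
$$u_i=\log\sigma_i,\qquad t_r=\sum_{i\ge r}\sigma_i^2,\qquad T=\sum_i\sigma_i .$$
Let $\mathcal P(\sigma)$ consist of all laws $\mathcal N(\mu,\Sigma)$ such that $\mu\in\mathbb R^d$ and the diagonal of $\Sigma$ is a permutation of $(\sigma_1^2,\dots,\sigma_d^2)$. Let $\mathcal P_0(\sigma)$ be the subclass with diagonal $\Sigma$. We observe independent vectors $X_1,\dots,X_n$ from one such law.

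### 2.2 Symmetric norms

A norm $\|\cdot\|$ is *symmetric* if it is invariant under permutations and sign changes of the coordinates. All $\ell_p$ norms are examples. Such a norm is monotone in the absolute values of the coordinates.

Let $\nu(k)$ be the norm of a vector with $k$ ones and $d-k$ zeros. Then $\nu$ is non-decreasing and $\nu(k)\le\lceil k/j\rceil\nu(j)$.

### 2.3 Differential privacy

Two data sets are neighbors if they differ in one record. Two laws $P,P'$ are $(\varepsilon,\delta)$-*close* if $P(E)\le e^\varepsilon P'(E)+\delta$ for all events $E$, and likewise with $P,P'$ exchanged. An algorithm is $(\varepsilon,\delta)$-DP if its output laws on any two neighbors are $(\varepsilon,\delta)$-close.

We use two standard facts (Dwork and Roth, 2014, Appendices A and B). First, the parameters add under adaptive composition. Second, we have the Gaussian mechanism.

**Lemma 2.1.** *Let $\varepsilon_0,\delta_0\in(0,1)$ and $z=2\sqrt{\log(2/\delta_0)}/\varepsilon_0$. If $\|x-x'\|_2\le\Delta$, then $\mathcal N(x,z^2\Delta^2I)$ and $\mathcal N(x',z^2\Delta^2I)$ are $(\varepsilon_0,\delta_0)$-close.*

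To *release $x$ with bound $\Delta$* means to publish a draw from $\mathcal N(x,z^2\Delta^2I)$. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

## 3. Baseline methodology

### 3.1 Selection by composition and its limitations

Suppose that a set $B$ of coordinates is public. Up to logarithms, its means can be estimated with noise of size $(\sum_{i\in B}\sigma_i^2)^{1/2}/(n\varepsilon)$ per coordinate. It therefore pays to remove the loud coordinates from $B$.

Dagan et al. (2024) remove about $(n\varepsilon)^2$ of them by the sparse vector technique. They obtain Euclidean error $\alpha$ from
$$n=\tilde O\Big(\frac{\sum_i\sigma_i^2}{\alpha^2}+\frac{T}{\alpha\varepsilon}+\frac{d^{1/4}\sqrt T}{\sqrt\alpha\,\varepsilon}\Big)\tag{3.1}$$
observations, where logarithms of $1/\delta$ are suppressed. The first two terms are needed even for known diagonal covariance. The third arises because each selected coordinate is charged separately.

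### 3.2 Selection at a single gap

The procedure of Bastian et al. (2025) removes any number of coordinates at once, provided that they lie above a gap. But log-variances can only be estimated to accuracy about $n^{-1/2}$. For $\sigma_i=1/i$ there is no visible gap beyond rank $\sqrt n$, whereas composition reaches rank $(n\varepsilon)^2$.

Thus neither method dominates the other. Both also miss profiles with many narrow thin stretches that become useful only in combination.

## 4. Top set estimation: from gaps to resistance

To separate high scores from low ones, we pass all scores through a ramp that rises from $0$ to $1$, and then add noise. The squared sensitivity of this operation is governed by the sum of the squared slopes at the scores. The ramp should therefore rise where the scores are sparse.

By the Dirichlet principle for resistors in series, the best slope is inversely proportional to the local density. The resulting cost is the reciprocal of the total resistance. An empty gap is the limiting case of infinite resistance.

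**Definition 4.1.** Let $N_w(v)=\#\{i:|u_i-v|\le w\}$. For $s>0$ and ranks $r\le r'$, put
$$R_s(r,r')=w\int_{u_{r'}}^{u_r}\frac{dv}{N_w(v)},\qquad w=s^{-1/2},$$
with $1/0=\infty$. The ranks are *$s$-linked* if $R_s(r,r')\le(s\varepsilon)^{-2}$. Define
$$\rho_s=\max\big\{\sqrt{t_r}\,\nu(r'):\ r\le r'\text{ are $s$-linked}\big\},\qquad
\Phi(s)=\frac{\|\sigma\|}{\sqrt s}+\frac{\rho_s}{s\varepsilon}.$$

Every rank is linked to itself. The quantity $s^2R_s(r,r')$ is non-decreasing in $s$, so $\rho_s$ and $\Phi(s)$ are non-increasing.

The estimator receives $\varepsilon,\delta$, a failure probability $\beta$ and a range parameter $\kappa\ge1$. It uses
$$\ell=\log\frac{nd\kappa}{\delta\beta},\qquad
\eta=\frac{3\ell}{\lfloor n/2\rfloor},\qquad
\lambda=\frac{C_0\ell^2}{\varepsilon},\qquad
h=\frac{C_1\ell^3}{\sqrt n},\qquad
A_0=\frac1{100\,n\varepsilon^2},$$
where $C_0$ and $C_1$ are large absolute constants. Every release has parameters $\varepsilon_0=\varepsilon/(11\ell)$ and $\delta_0=\delta/(22\ell)$.

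**(1) Scores.** Let $Y_j=(X_{2j}-X_{2j-1})/\sqrt2$, and let $g\sim\mathcal N(0,1)$. Define
$$\hat u_i=\frac1{\lfloor n/2\rfloor}\sum_{j\le n/2}\operatorname{clip}_{[-2\ell,\ell]}\big(\log|Y_{ji}|\big)-\mathbb E\log|g| .$$
Changing one record moves each $\hat u_i$ by at most $\eta$. The same is therefore true of the order statistics $\hat u_{(1)}\ge\dots\ge\hat u_{(d)}$.

**(2) Crowding.** Consider the grid points $v_k=kh$ with $k\in\mathbb Z$ and $|v_k|\le2\ell$, and let $G$ be their number. Put
$$H_k=1+\sum_{i=1}^d\exp\big(-|\hat u_i-v_k|/h\big).$$
Each $\log H_k$ has sensitivity at most $\eta/h$, however many scores lie near $v_k$. A noisy upper bound on $H_k$ will serve as the certificate for the ramps.

**Algorithm 1.** Release $(\log H_k)_k$ with bound $\sqrt G\,\eta/h$. Let $\hat H_k$ be $e$ times the exponential of the $k$th released value. Then, for each power of two $q\le d$, perform the following steps.

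1. Release $\hat u_{(q)}$ with bound $\eta$, and call the result $\tilde u_q$.
2. Let $a$ be the first grid index with $v_a\ge\tilde u_q+4h$. Let $b>a$ be the first grid index with
$$A:=\sum_{a\le k<b}1/\hat H_k\ \ge\ A_0 .$$
Let $f_q$ be the continuous ramp that equals $0$ below $v_a$, equals $1$ above $v_b$, and has slope $1/(hA\hat H_k)$ on $[v_k,v_{k+1}]$ for $a\le k<b$.
3. Release $(f_q(\hat u_i))_{i\le d}$ with bound $1/(3\lambda)$. Let the *bulk* $B_q$ be the set of coordinates whose released value is at most $1/2$.
4. Release $\log\sum_{i\in B_q}e^{2\hat u_i}$ with bound $2\eta$. Let $\tau_q^2$ be $e^{3h}$ times the exponential of the result, and put $D_q=4\sqrt\ell\,\tau_q$.
5. Restrict the records to the coordinates in $B_q$. Let $m_j$ be the number of records within Euclidean distance $D_q$ of record $j$, and put $\omega_j=(4m_j/n-3)_+$. Release $W=\sum_j\omega_j$ with bound $5$, and test whether the result is at least $3n/4$.
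6. Release the weighted mean $W^{-1}\sum_j\omega_jX_j\in\mathbb R^{B_q}$ with bound $48D_q/n$, where the mean is read as $0$ if $W=0$. Call the result $\hat\mu^{(q)}$.

Finally, set $\hat\mu_i=\hat\mu_i^{(q)}$ for the largest $q$ with $i\in B_q$. The algorithm stops and returns $0$ if a required index does not exist, a bulk is empty, or a test fails.

### 4.1 Statistical guarantees

**Assumption 4.2.**

- **(P)** We have $\delta,\beta\in(0,1/10]$, $n^{-1/4}\le\varepsilon\le1$ and $n\ge C\ell^8$.
- **(V)** The profile satisfies $1/\kappa\le\sigma_d\le\sigma_1\le1$.

Up to rescaling, (V) only asks for crude bounds on the variances, since $\kappa$ enters through its logarithm.

**Theorem 4.3.** *Let (P) and (V) hold, and let the data follow any law in $\mathcal P(\sigma)$. With probability at least $1-\beta$, the output of Algorithm 1 satisfies*
$$\|\hat\mu-\mu\|\le\Phi\Big(\frac{n}{C\ell^8}\Big)$$
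*for all symmetric norms simultaneously.*

**Theorem 4.4.** *Under (P), Algorithm 1 is $(\varepsilon,\delta)$-DP on arbitrary inputs.*

The next result shows that $\Phi$ cannot be improved for any profile.

**Theorem 4.5.** *Fix a profile $\sigma$, a symmetric norm, $0<\varepsilon\le1$ and $\delta\le\varepsilon/\sqrt d$. Suppose that an $(\varepsilon,\delta)$-DP estimator, which may depend on $\sigma$ and on the norm, satisfies $\mathbb P(\|\hat\mu-\mu\|\le\alpha)\ge3/4$ under every law in $\mathcal P_0(\sigma)$. Then*
$$\alpha\ge\Phi\big(Cn\log(ed)\big).$$

**Remark 4.6.** Put $s^*=\inf\{s:\Phi(s)\le\alpha\}$. For $\delta\le\varepsilon/\sqrt d$, error $\alpha$ requires $n\ge s^*/(C\log(ed))$. It is attained as soon as $n\ge C\ell^8(s^*+1)+\varepsilon^{-4}$. Hence $s^*$ is the sample complexity of both $\mathcal P(\sigma)$ and $\mathcal P_0(\sigma)$, up to polylogarithmic factors and the additive term $\varepsilon^{-4}$.

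**Remark 4.7.** Algorithm 1 uses $O(n^2d\log(2d))$ arithmetic operations. It needs neither the profile nor the norm.

## 5. Finite sample properties

The bounds above are non-asymptotic. We evaluate them for the Euclidean norm, where $\nu(k)=\sqrt k$.

**Corollary 5.1.**

*(a) If any two distinct values of the profile differ by a factor larger than $e^{2/\sqrt s}$, then $\rho_s\le T$.*

*(b) Let $\sigma_i=i^{-\gamma}$ for a fixed $\gamma\ge1$. If $s\ge C_\gamma$ and $\varepsilon\ge s^{-1/2}$, then*
$$\rho_s\asymp1+\sqrt d\,(s\varepsilon)^{1-2\gamma},$$
*with constants depending only on $\gamma$.*

**Separated profiles.** By (a), the third term of (3.1) disappears, regardless of how many coordinates share each value. Not knowing the variances then costs only polylogarithmic factors.

**Polynomial decay.** By (b), and in the sense of Remark 4.6, the sample complexity is
$$\frac1{\alpha^2}+\frac1\varepsilon\Big(\frac d{\alpha^2}\Big)^{1/(4\gamma)} .$$
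For $\gamma=1$ we have $T\le\log(ed)$, so the third term of (3.1) cannot be improved in the worst case.

**Sensitivity to the spacings.** Fix $\alpha$ and $\varepsilon$, and let $\delta$ be a small negative power of $d$, say $d^{-1}$. The profile $\sigma_i=1/i$ requires $d^{1/4}/\operatorname{polylog}(d)$ observations. The profile $\sigma_i=2^{-\lfloor\log_2i\rfloor}$ needs only $\operatorname{polylog}(d)$. Each of its entries is at least as large as in the first profile, and less than twice as large. No formula that is stable under constant-factor changes of the variances can therefore describe the sample complexity.

## 6. Conclusions

The price of not knowing the variances is determined by the resistance of their logarithms. Gap detection and composition are two special cases of one ramp construction, and Theorem 4.5 shows that this construction is optimal up to polylogarithmic factors in the sample size.

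Some limitations remain. We have not matched the lower bound for $\varepsilon<n^{-1/4}$, and the scores rely on Gaussian marginals. Optimality refers to classes specified by marginal variances; a particular correlation structure may allow a smaller error. The logarithmic factors have not been optimized, and we make no claim about numerical performance.

## Supplement

## A. Proofs of privacy statements

### A.1 Auxiliary results

Put $w=2\ell h$ and $s=w^{-2}=n/(4C_1^2\ell^8)$. We choose $C_0$, then $C_1$, and then the constant in (P) sufficiently large. We have $\eta\le9\ell/n$, $G\le5\ell/h$ and $n\varepsilon\ge n^{3/4}$. Substituting these bounds gives
$$\ell\ge10,\quad w\le1,\quad h\le\tfrac1{20},\quad A_0\le\tfrac1{100},\quad 40\le40\lambda\le n,\tag{A.1}$$
$$2\lambda\eta\le h,\qquad
\frac{\lambda\sqrt G\,\eta}{h}\le1,\qquad
\frac{e\eta}{h\sqrt{A_0}}\le\frac1{3\lambda}.\tag{A.2}$$
For example, the middle expression in (A.2) is at most $21C_0/(C_1^{3/2}\ell)$, and the left side of the last inequality is at most $90e\varepsilon/(C_1\ell^2)$.

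There are at most $2\ell$ values of $q$, and hence at most $11\ell$ releases. Call a release with bound $\Delta$ *accurate* if every entry of its noise is at most $\lambda\Delta$ in absolute value. The total number of entries is at most $e^{3\ell}$, and $z\le C\ell^{3/2}/\varepsilon$. A Gaussian tail bound therefore shows that, for every input,
$$\mathbb P(\text{some release is not accurate})\le\min(\delta,\beta)/4.\tag{A.3}$$
If the first release is accurate, then (A.2) gives
$$H_k\le\hat H_k\le e^2H_k\quad\text{for all }k.\tag{A.4}$$

**Lemma A.1.** *Fix numbers $\hat H_k\ge H_k(X)$ and a ramp $f_q$ built from them. For every neighbor $X'$ of $X$, with scores $\hat u_i'$,*
$$\sum_i\big(f_q(\hat u_i)-f_q(\hat u_i')\big)^2\le(3\lambda)^{-2}.$$

*Proof.* Suppose that the segment between $\hat u_i$ and $\hat u_i'$ meets $[v_k,v_{k+1}]$. Since $\eta\le h$, we have $|\hat u_i-v_k|\le2h$. For a given $k$, at most $e^2H_k(X)\le e^2\hat H_k$ indices $i$ have this property.

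The $i$th summand is at most $\eta^2$ times the sum of the squared slopes of the cells met by its segment. Hence the total is at most
$$\eta^2\sum_{a\le k<b}\frac{e^2\hat H_k}{(hA\hat H_k)^2}=\frac{e^2\eta^2}{h^2A}.$$
The claim follows from $A\ge A_0$ and (A.2). ∎

**Lemma A.2.** *Fix $B_q$ and $D_q$. Then $W$ has sensitivity at most $5$. If $W(X)\ge5n/8$, the weighted means of $X$ and of any neighbor $X'$ are at Euclidean distance at most $48D_q/n$.*

*Proof.* The weight of each unchanged record moves by at most $4/n$, and the weight of the changed record moves by at most $1$. This proves the first claim. It also shows that $W(X')\ge n/2$.

View the two weighted samples as measures on $\mathbb R^{B_q}$. Their difference has total mass at most $4+2=6$ in absolute value. After normalization, this mass is at most $24/n$.

A point of positive weight in either sample lies within $D_q$ of more than $3n/4-1$ of the $n-1$ common records. Any two such sets of records intersect, so the union of the two supports has diameter at most $2D_q$. The means therefore differ by at most $2D_q\cdot24/n$. ∎

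### A.2 Proof of Theorem 4.4

Fix neighbors $X,X'$. Consider a modified algorithm that stops with a special symbol as soon as a released value differs in some entry by more than $\lambda\Delta$ from the corresponding statistic *evaluated at $X$*. We use this same rule on both inputs. Since $X$ is fixed, the rule depends only on the values released so far.

Fix any history on which the modified algorithm has not stopped. We check that the next statistic differs between $X$ and $X'$ by at most its stated bound.

- For the counts, and in steps 1, 4 and 5, the bound is a global sensitivity bound.
- In step 3, it follows from (A.4) and Lemma A.1.
- Step 6 is reached only if $W(X)\ge3n/4-5\lambda\ge5n/8$, so Lemma A.2 applies.

By Lemma 2.1 and composition, the two modified output laws $\tilde P_X$ and $\tilde P_{X'}$ are $(\varepsilon,\delta/2)$-close. For an event $E$ that does not contain the special symbol, (A.3) gives
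$$P_X(E)\le\tilde P_X(E)+\delta/4\le e^\varepsilon\tilde P_{X'}(E)+3\delta/4\le e^\varepsilon P_{X'}(E)+\delta .$$
Exchanging $X$ and $X'$ completes the proof. ∎

## B. Statistical guarantees

### B.1 Proof of Theorem 4.3

Relabel the coordinates so that coordinate $i$ has variance $\sigma_i^2$. We keep $w$ and $s$ from Section A.1.

**The good event.** The variable $\log|Y_{ji}|$ has the law of $u_i+\log|g|$, and the clipping interval contains $[u_i-\ell,u_i+\ell]$. The bias of $\hat u_i$ is therefore at most
$$\mathbb E\big(\big|\log|g|\big|-\ell\big)_+\le2e^{-\ell}.$$
We now apply Hoeffding's inequality, Gaussian tail bounds and (A.3). With probability at least $1-\beta$, all releases are accurate and, for all $i$ and $j$,
$$|\hat u_i-u_i|\le h,\qquad
|X_{ji}-\mu_i|\le2\sqrt\ell\,\sigma_i,\qquad
|\bar X_i-\mu_i|\le\sigma_i\sqrt{2\ell/n}.\tag{B.1}$$
These are union bounds over coordinates, so the correlations play no role. We work on this event.

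**The bulk.** Fix $q$. We have $|\tilde u_q-u_q|\le2h$, so the index $a$ exists and
$$u_q+2h\le v_a\le u_q+7h.\tag{B.2}$$
For $v_k\in[2,3]$ we have $H_k\le2$, and thus $1/\hat H_k>1/15>A_0$. Hence $b$ exists as well.

The noise in step 3 is at most $1/3$. So $\hat u_i\le v_a$ implies $i\in B_q$, and $\hat u_i\ge v_b$ implies $i\notin B_q$. Together with (B.1) and (B.2), this gives
$$\{q,\dots,d\}\subseteq B_q\subseteq\{i:u_i<v_b+h\}.\tag{B.3}$$

**The variance of the bulk.** Let $V_q=\sum_{i\in B_q}\sigma_i^2$. We claim that, for every symmetric norm,
$$\sqrt{V_q}\,\nu(q)\le5\rho_s.\tag{B.4}$$

*Case 1: $b=a+1$.* Every $i\in B_q$ has $u_i\le u_q+9h$, so
$$V_q\le t_q+e^{18h}(q-1)\sigma_q^2 .$$
For $r=\lceil q/2\rceil$ we have $t_r\ge\max(t_q,\,q\sigma_q^2/2)$ and $\nu(q)\le2\nu(r)$. Thus $V_q\le6t_r$, and (B.4) follows because $r$ is linked to itself.

*Case 2: $b\ge a+2$.* The minimality of $b$ gives
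$$\sum_{k=a}^{b-2}1/\hat H_k<A_0\le1/100 .$$
For each of these $k$ we therefore have $\hat H_k>100$, and $H_k>13$ by (A.4).

Let $|v-v_k|\le8h$. If $|u_i-v|>w$, then $|\hat u_i-v_k|>w-9h\ge\ell h$. All such coordinates together contribute at most $1$ to $H_k$. Consequently,
$$N_w(v)\ge H_k-2\ge\hat H_k/9 .$$
By (B.2), the intervals $[v_k-8h,v_k+8h]$ with $a\le k\le b-2$ cover $[u_q,v_b+h]$. Hence
$$\int_{u_q}^{v_b+h}\frac{dv}{N_w(v)}\le144\,hA_0 .$$
Let $r\le q$ be the first rank with $u_r\le v_b+h$. Then
$$(s\varepsilon)^2R_s(r,q)\le\frac{144\,\varepsilon^2hA_0}{w^3}=\frac{0.18}{C_1^2\ell^9}\le1 ,$$
so $r$ and $q$ are $s$-linked. By (B.3) we have $V_q\le t_r$, which proves (B.4).

**The error.** Accuracy of step 4 gives $V_q\le\tau_q^2\le2V_q$. By (B.1), all restricted records lie within $D_q$ of each other. Thus all weights equal $1$, and the test passes. On $B_q$, the vector $\hat\mu^{(q)}$ equals $\bar X$ plus noise of size at most $C\lambda\sqrt{\ell V_q}/n$ in each entry.

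By (B.3), $B_1$ contains every coordinate. If $2q\le d$, a coordinate estimated from $\hat\mu^{(q)}$ lies outside $B_{2q}$, and by (B.3) there are fewer than $2q$ such coordinates. The same count holds trivially if $2q>d$. Therefore
$$\begin{aligned}
\|\hat\mu-\mu\|
&\le\sqrt{\frac{2\ell}n}\,\|\sigma\|+\frac{C\lambda\sqrt\ell}{n}\sum_q\sqrt{V_q}\,\nu(q)\\
&\le\sqrt{\frac{2\ell}n}\,\|\sigma\|+\frac{C\ell^{7/2}\rho_s}{n\varepsilon}\ \le\ \Phi(s).
\end{aligned}$$
∎

### B.2 A correlation inequality

**Lemma B.1.** *Let $\mathcal M$ be $(\varepsilon,\delta)$-DP with $\varepsilon\le1$ and $\delta\le\varepsilon/\sqrt d$. Let $X$ be an $n\times d$ matrix with independent entries, whose rows are the records. Let $\psi_1,\dots,\psi_K$ be centered, square-integrable functions of disjoint sets of columns, with $K\le d$. Then, for all measurable $\phi_k$ with $|\phi_k|\le1$,*
$$\sum_k\mathbb E\big[\phi_k(\mathcal M(X))\,\psi_k\big]\le4\varepsilon\Big(n\sum_k\mathbb E\psi_k^2\Big)^{1/2}.$$

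*Proof.* Let $x,x'$ be neighbors and let $F$ be a bounded function. Integrate the privacy inequality over the level sets of the positive and negative parts of $F$. Since $e^\varepsilon-1\le2\varepsilon$, this yields
$$\mathbb EF(\mathcal M(x))\le\mathbb EF(\mathcal M(x'))+2\varepsilon\,\mathbb E|F(\mathcal M(x'))|+2\delta\sup|F|.\tag{B.5}$$
Write $\psi_k=\sum_{j=1}^n\Delta_{kj}$, where
$$\Delta_{kj}=\mathbb E[\psi_k\mid X_1,\dots,X_j]-\mathbb E[\psi_k\mid X_1,\dots,X_{j-1}],$$
and put $\varsigma_j^2=\sum_k\mathbb E\Delta_{kj}^2$.

Fix $j$, and let $X^{(j)}$ be $X$ with record $j$ replaced by $0$. Conditionally on $X$, apply (B.5) to $F=\sum_k\Delta_{kj}\phi_k$ and the neighbors $X,X^{(j)}$.

Given the other records and $\mathcal M(X^{(j)})$, the variables $\Delta_{kj}$, $k\le K$, are centered and independent. Hence $F(\mathcal M(X^{(j)}))$ has mean zero and second moment at most $\varsigma_j^2$. Moreover, $\mathbb E\sup|F|\le\sqrt d\,\varsigma_j$. It follows that
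$$\sum_k\mathbb E\big[\phi_k(\mathcal M(X))\Delta_{kj}\big]\le4\varepsilon\varsigma_j .$$
Now sum over $j$, and use the Cauchy–Schwarz inequality together with $\sum_j\varsigma_j^2=\sum_k\mathbb E\psi_k^2$. ∎

### B.3 Proof of Theorem 4.5

Draw a uniform permutation $\pi$ and, independently, $\mu\sim\mathcal N(0,L^2I)$. Give coordinate $\pi(i)$ the variance $\sigma_i^2$, and let the coordinates be independent given $(\pi,\mu)$. The accuracy guarantee holds under this prior. We will take $L$ large, and $o(1)$ refers to $L\to\infty$.

For a threshold $\theta>0$, define
$$p_i(\theta)=\mathbb P\big(|\hat\mu_{\pi(i)}-\mu_{\pi(i)}|\ge\theta\big).$$
We use the following elementary fact: a variable with values in $[0,1]$ and mean at least $1/2$ is at least $1/4$ with probability at least $1/3$. Since $1/3+3/4>1$, this event meets the event $\|\hat\mu-\mu\|\le\alpha$. Applied to the fraction of a set $I$ of ranks on which the error is at least $\theta$, it shows that
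$$\frac1{|I|}\sum_{i\in I}p_i(\theta)\ge\frac12\quad\Longrightarrow\quad\alpha\ge\frac{\theta\,\nu(|I|)}4.\tag{B.6}$$

**Step 1: errors forced by the unknown mean.** Put
$$e_i=\operatorname{clip}_{[-\theta,\theta]}(\hat\mu_{\pi(i)}-\mu_{\pi(i)}),\qquad
Z_i=\sum_{j=1}^n\frac{X_{j,\pi(i)}-\mu_{\pi(i)}}{\sigma_i}.$$
Hold $\pi$, $X$ and $\hat\mu$ fixed. The derivative of the log joint density with respect to $\mu_{\pi(i)}$ is $Z_i/\sigma_i-\mu_{\pi(i)}/L^2$. Integration by parts therefore gives
$$1-p_i(\theta)=\frac{\mathbb E[e_iZ_i]}{\sigma_i}-\frac{\mathbb E[e_i\mu_{\pi(i)}]}{L^2}
=\frac{\mathbb E[e_iZ_i]}{\sigma_i}+o(1).\tag{B.7}$$

Since $\mathbb E|Z_i|\le\sqrt n$, we obtain $p_i(\theta_i)\ge1/2$ for $\theta_i=\sigma_i/(4\sqrt n)$ and large $L$. Let $J$ be the random set of ranks $i$ with error at least $\theta_i$. By Jensen's inequality, the variable $\|(\sigma_i1_{i\in J})_i\|/\|\sigma\|$ has mean at least $1/2$. The elementary fact above then gives
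$$\alpha\ge\frac{\|\sigma\|}{16\sqrt n}.\tag{B.8}$$

Next, condition on $(\pi,\mu)$ and apply Lemma B.1 with $\phi_i=e_i/\theta$ and $\psi_i=\xi_iZ_i$, where $\xi\in[0,\infty)^d$ is fixed. Combined with (B.7), this yields
$$\sum_i\xi_i\sigma_i\big(1-p_i(\theta)\big)\le4n\varepsilon\theta\|\xi\|_2+o(1).\tag{B.9}$$
Take $\xi$ to be the indicator of $\{1,\dots,k\}$ and $\theta=\sqrt k\,\sigma_k/(50n\varepsilon)$. Then $\sum_{i\le k}(1-p_i(\theta))\le k/10$ for large $L$. By (B.6),
$$K_*:=\max_k\sqrt k\,\sigma_k\,\nu(k)\le200\,n\varepsilon\alpha.\tag{B.10}$$

**Step 2: errors spread along linked ranks.** From now on let $s=C_2n$ for a large absolute constant $C_2$, and let $w=s^{-1/2}$. Fix $s$-linked ranks $r\le r'$, and put
$$I=\{i:u_{r'}\le u_i\le u_r\},\qquad V=\sum_{i\in I}\sigma_i^2,\qquad\theta=\frac{\sqrt V}{50n\varepsilon}.$$
We write $p_i$ for $p_i(\theta)$.

If $u_r-u_{r'}<8w$, regard $[u_{r'},u_r]$ as a single cell. Otherwise partition it into consecutive cells of equal length in $[4w,8w)$. Let $n_k$ be the number of ranks in cell $k$, and let $\bar p_k$ be the average of $p_i$ over these ranks. We claim that
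$$\sum_k|\bar p_{k+1}-\bar p_k|\le\frac15.\tag{B.11}$$

There is nothing to prove for a single cell. Otherwise, cell $k$ contains $[v-w,v+w]$ for a set of $v$ of measure at least $2w$, and $N_w(v)\le n_k$ for these $v$. Hence
$$\sum_k\frac1{n_k}\le\frac{R_s(r,r')}{2w^2}\le\frac1{2w^2s^2\varepsilon^2}.\tag{B.12}$$
In particular, no cell is empty.

Let $i,i'$ be ranks in adjacent cells. Given $(\pi,\mu)$, let $\Lambda_{ii'}$ be the likelihood ratio of the model in which the variances of coordinates $\pi(i)$ and $\pi(i')$ are exchanged, relative to the original model. It depends only on these two columns. The exchanged permutation is again uniform, so
$$p_{i'}-p_i=\mathbb E\Big[1\{|\hat\mu_{\pi(i)}-\mu_{\pi(i)}|\ge\theta\}\,(\Lambda_{ii'}-1)\Big].\tag{B.13}$$

For $0<x<2$, the likelihood ratio of $\mathcal N(0,x)$ to $\mathcal N(0,1)$ has second moment $(1-(x-1)^2)^{-1/2}$. Here there are $2n$ independent factors. Each has $|\log x|\le32w$, and thus $|x-1|\le64w$. For large $C_2$ we conclude that
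$$\mathbb E\big[(\Lambda_{ii'}-1)^2\mid\pi,\mu\big]\le\big(1-(64w)^2\big)^{-n}-1\le Cnw^2.\tag{B.14}$$

For each even $k$, let $M_k=\min(n_k,n_{k+1})$. Choose $M_k$ ranks uniformly at random from each of the cells $k$ and $k+1$, and match them in pairs. Averaged over the pairs and over this choice, $p_{i'}-p_i$ equals $\bar p_{k+1}-\bar p_k$. All pairs obtained for the different even $k$ are disjoint.

Condition on the matching and on $(\pi,\mu)$. Apply Lemma B.1 with one function $\psi=\pm(\Lambda_{ii'}-1)/M_k$ for each pair, where the sign is that of $\bar p_{k+1}-\bar p_k$. By (B.12)–(B.14),
$$\sum_{k\text{ even}}|\bar p_{k+1}-\bar p_k|
\le4\varepsilon\Big(Cn^2w^2\sum_k\frac1{M_k}\Big)^{1/2}\le\frac{Cn}{s}.$$
The same bound holds for odd $k$. Taking $C_2$ large proves (B.11).

Now apply (B.9) with $\xi_i=\sigma_i1_{i\in I}$. For large $L$ it gives
$$\sum_{i\in I}\sigma_i^2(1-p_i)\le V/10 .$$
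So in some cell the $\sigma_i^2$-weighted average of $1-p_i$ is at most $1/10$. Within a cell, the weights differ by a factor of at most $e^{16w}\le2$, and that cell therefore has $\bar p_k\ge4/5$. By (B.11), every cell has $\bar p_k\ge3/5$. Finally, (B.6) yields
$$\sqrt V\,\nu(|I|)\le200\,n\varepsilon\alpha.\tag{B.15}$$

**Step 3: conclusion.** We split $t_r$ into the ranks beyond $r'$ and the ranks between $r$ and $r'$.

For $i>r'$ we have $\sigma_i^2\nu(r')^2\le K_*^2/i$. Thus
$$\nu(r')^2\sum_{i>r'}\sigma_i^2\le K_*^2\log(ed).$$
For the remaining ranks there are two cases.

- If $r'\le2r$, then $\nu(r')^2\sum_{i=r}^{r'}\sigma_i^2\le4\nu(r)^2\cdot2r\sigma_r^2\le8K_*^2$.
- If $r'>2r$, then $|I|\ge r'/2$, and so $\nu(r')^2\sum_{i=r}^{r'}\sigma_i^2\le4V\nu(|I|)^2$.

Combining these bounds with (B.10) and (B.15), and maximizing over linked pairs, we obtain
$$\rho_{C_2n}\le C\sqrt{\log(ed)}\;n\varepsilon\alpha .$$
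Together with (B.8) and the monotonicity of $\rho_s$, this gives $\Phi(Cn\log(ed))\le\alpha$ for a sufficiently large $C$. ∎

### B.4 Proof of Corollary 5.1

Let $w=s^{-1/2}$.

*(a)* Between two distinct values of the profile, $N_w$ vanishes on an interval of positive length. Linked ranks therefore satisfy $\sigma_r=\sigma_{r'}$. Hence $t_r\,r'\le T\sigma_{r'}r'\le T^2$.

*(b)* Constants may now depend on $\gamma$. Substitute $v=-\gamma\log x$ with $x\in[1,d]$. Counting the integers in $[xe^{-w/\gamma},xe^{w/\gamma}]\cap[1,d]$ shows that $N_w(v)\le C(wx+1)$, and that $N_w(v)\ge cwx$ whenever $wx\ge C$. Consequently,
$$R_s(r,d)\le\frac Cr\quad\text{if }wr\ge C,\qquad\qquad
R_s(r,2r)\ge c\min\Big(\frac1r,\,w\Big)\quad\text{if }2r\le d .$$
We also have $w(s\varepsilon)^2\ge\sqrt s$, which is large by assumption. Finally, $t_r\le Cr^{1-2\gamma}$ for all $r$, and $t_r\ge cr^{1-2\gamma}$ for $r\le d/2$.

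For the upper bound, a pair with $r'<2r$ has $t_r\,r'\le C$. A linked pair with $r'\ge2r$ must have $r\ge c(s\varepsilon)^2$, so $t_r\,r'\le Cd(s\varepsilon)^{2-4\gamma}$.

For the lower bound, the pair $(1,1)$ gives $\rho_s\ge1$. Let $r=\lceil C(s\varepsilon)^2\rceil$. If $r\le d/2$, then $r$ and $d$ are linked, and so $\rho_s\ge c\sqrt d\,(s\varepsilon)^{1-2\gamma}$. If $r>d/2$, this last quantity is bounded by a constant. ∎
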